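\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bas}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\sqz}{\operatorname{sqz}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Map}{\operatorname{Map}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
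\numberwithin{equation}{section}

\begin{document}
\title{Operations on spectral partition Lie algebras via the Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhang's presentation of the natural operations on spectral partition Lie algebras and on $\Fp$-linear topological Andr\'e--Quillen cohomology, at every prime and in every degree. It rests on one splitting lemma for the bar construction. Applied to the chains on an Eilenberg--MacLane space, the lemma identifies the unary operations with Steenrod operations, so that their Adem relations are the classical ones. Applied to a square-zero extension, it gives a basis for all operations, from which the restricted Lie identities follow. The argument runs no spectral sequence, and it recovers the ranks computed by Brantner and Mathew.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
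\tableofcontents

\section{Introduction}

By a theorem of Brantner and Mathew \cite{bm}, spectral formal moduli problems over $\Fp$ are classified by spectral partition Lie algebras. These are the algebras over a monad $\LL=\mathrm{Lie}^{\pi}_{\Fp,\E_\infty}$ on $\Fp$-module spectra, and the natural operations on their homotopy groups are the elements of the groups $\pi_*\LL(V)$. The same elements act on the $\Fp$-linear topological Andr\'e--Quillen (TAQ) cohomology of Kriz and Basterra \cite{kriz,basterra}.

The operations were first studied in unpublished work of Kriz and of Basterra and Mandell; see \cite{lawson}. Brantner and Mathew found the ranks of $\pi_*\LL(V)$ from the equivariant topology of partition complexes. Zhang \cite{zhang} then gave a presentation by generators and relations. That proof starts from the homology of free $\E_\infty$-algebras and uses a bar spectral sequence, a Grothendieck spectral sequence and a homotopy fixed point spectral sequence. It obtains the relations from Priddy's Koszul duality \cite{priddy} and a compatibility theorem of Brantner \cite{brantner}, and it obtains generation by comparison with the known ranks. Recently Nuiten and Fu \cite{nf} have studied homotopy operations on higher Lie algebras. We have seen only an excerpt of their paper, in which Adem relations are derived from those for Dyer--Lashof operations and for derived divided power algebras, so we cannot offer a full comparison.

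Here we prove Zhang's theorem using none of these results. The computational inputs are classical: the cohomology of Eilenberg--MacLane spaces, the Adem relations in the Steenrod algebra $\A$, and the Poincar\'e--Birkhoff--Witt (PBW) theorem.

The idea is as follows. A TAQ cohomology class of an augmented algebra $A$ has an image in the associative algebra $\mathrm{Ext}_A(\Fp,\Fp)$. If the images of some classes generate a PBW basis of this algebra, then the bar construction of $A$ splits as a tensor product, and the TAQ cohomology of $A$ splits into copies of the groups of unary operations. We use this twice. When $A$ is the algebra of chains on $K(\Fp,n)$, its TAQ cohomology is a free $\A$-module, and we solve for the unary operations. When $A$ is a square-zero extension, the unary operations are now known, and we solve for the TAQ cohomology. This settles all positive cohomological degrees, and an even regrading gives the other degrees.

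Several ingredients have precedents. The splitting follows the pattern of Hilton's theorem on wedges of spheres \cite{hilton}; decompositions of this type were used for related problems by Goerss \cite{goerss} and by Arone and Brantner \cite{ab}. The TAQ homology of the chains on an infinite loop space was identified by Basterra and Mandell \cite{bam}. The link between Steenrod operations and the Koszul dual of the Dyer--Lashof algebra goes back to Miller's delooping spectral sequence \cite{miller}. Barlasov \cite{barlasov} recently obtained the additive answer for one square-zero extension by imitating Cartan's computation for Eilenberg--MacLane spaces. The regrading is the familiar shearing equivalence; see for example \cite{raksit}. We have not seen the unpublished work mentioned above, which may anticipate parts of Section~\ref{sec:unary}.

\subsection{Statement of results}
Section~\ref{sec:prelim} collects background, and Section~\ref{sec:split} proves the splitting lemma. We construct the unary operations in Section~\ref{sec:unary} and the bracket in Section~\ref{sec:lie}. Section~\ref{sec:structure} completes the proof of the two theorems below, which are the main theorems of \cite{zhang}. In both, $x$ is a class of degree $j\in\Z$ in the homotopy of a spectral partition Lie algebra, or a class of degree $-j$ in the reduced TAQ cohomology of an augmented $\E_\infty$-$\Fp$-algebra.

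\begin{theorem}\label{main2}
Let $p=2$.
\begin{enumerate}
\item For each $i>-j$ there is a natural operation $R^i(x)$ of weight $2$ and degree $-i$. It is additive unless $i=1-j$. If $b>-j$ and $b-j<a<2b$, then
\[R^aR^b(x)=\sum_c\binom{b-c-1}{a-2c}R^{a+b-c}R^c(x).\]
\item There is a natural shifted restricted Lie algebra structure with $x^{\{2\}}=R^{1-j}(x)$. If $\alpha$ is a homogeneous unary operation of weight greater than one that is not an iterate of the restriction, then $[y,\alpha(x)]=0$ for all $y$.
\item These operations generate all natural operations, and the relations in (1) and (2) imply all relations. The unary operations on $x$ have as a basis the monomials $R^{i_1}\cdots R^{i_l}(x^{\{2\}^r})$ with $l,r\geq0$, $i_m\geq 2i_{m+1}$ and $i_l>2^r(1-j)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mainp}
Let $p$ be odd.
\begin{enumerate}
\item For $2i>-j$ and $\epsilon\in\{0,1\}$ there is a natural operation $\beta^\epsilon R^i(x)$ of weight $p$ and degree $-2(p-1)i-\epsilon$. It is additive unless $\epsilon=0$ and $2i=1-j$. Suppose that $2b>-j$. If $a<pb$ and $2a>2(p-1)b-j$, then
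\[\beta^\epsilon R^aR^b(x)=\sum_c(-1)^{a-c}\binom{(p-1)(b-c)-1}{a-pc}\beta^\epsilon R^{a+b-c}R^c(x).\]
If $a\leq pb$ and $2a>2(p-1)b+1-j$, then
\begin{align*}
\beta^\epsilon R^a\beta R^b(x)={}&(1-\epsilon)\sum_c(-1)^{a-c}\binom{(p-1)(b-c)}{a-pc}\beta R^{a+b-c}R^c(x)\\
&-\sum_c(-1)^{a-c}\binom{(p-1)(b-c)-1}{a-pc-1}\beta^\epsilon R^{a+b-c}\beta R^c(x).
\end{align*}
\item There is a natural shifted restricted Lie algebra structure with $x^{\{p\}}=R^{(1-j)/2}(x)$ for $j$ odd. If $\alpha$ is a homogeneous unary operation of weight greater than one, then $[y,\alpha(x)]=0$ for all $y$, unless $\alpha(x)$ is a multiple of some $x^{\{p\}^r}$ with $j$ odd or of some $[x,x]^{\{p\}^r}$ with $j$ even.
\item These operations generate all natural operations, and the relations in (1) and (2) imply all relations. The unary operations on $x$ have as a basis the monomials $\beta^{\epsilon_1}R^{i_1}\cdots\beta^{\epsilon_l}R^{i_l}(w)$ with $l\geq0$, $i_m\geq pi_{m+1}+\epsilon_{m+1}$ and $2i_l>-|w|$. Here $w=x$ if $j$ is odd, and $w\in\{x,[x,x]\}$ if $j$ is even.
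\end{enumerate}
\end{theorem}

A basis for the operations in several variables is given in Theorem~\ref{generation}.

\begin{remark}
The statements differ from those in the arXiv version of \cite{zhang} in three small ways.
\begin{enumerate}
\item The ranges given there include $a=b-j$ for $p=2$, and $2a=2(p-1)b+1-j$ for $\beta R^a\beta R^b$. In these two cases the outer operation is not defined. The same formulas hold in degree $j+1$, where it is. The further bounds on $c$ given there omit only zero terms.
\item The exception for the self-bracket in Theorem~\ref{mainp}(2) is necessary, since $[y,[x,x]]\neq0$ in a free algebra when $j$ is even. For composites of the $\beta^\epsilon R^i$ the two statements agree.
\item For $w=[x,x]$ the bound on the last index is $2i_l>-2j+1$. The bound $2i_l>-2j-1$ printed there has a sign misprint.
\end{enumerate}
\end{remark}

\begin{remark}
In \cite{zhang} the operations are normalized by duality with the Dyer--Lashof operations, and the restriction is the bottom operation up to a unit $\lambda_j$. We normalize by the Steenrod operations, and then $\lambda_j=1$. The unary operations of weight $p$ have rank at most one in each degree. So the two families agree for $p=2$, and agree up to units for $p$ odd. We do not compute those units.
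\end{remark}

\subsection{Conventions}
We write $k=\Fp$, and $\Mod_k$ for its derived $\infty$-category. From now on operations are graded cohomologically, so the class $x$ above has degree $n=-j$. Suspension isomorphisms are chosen to commute with Steenrod operations. A binomial coefficient $\binom{m}{r}$ is zero unless $0\leq r\leq m$. We put
\[n^+=\begin{cases}n&\text{if $p=2$ or $n$ is odd,}\\ n+1&\text{otherwise.}\end{cases}\]

A \emph{shifted Lie algebra} has a bilinear bracket with $|[x,y]|=|x|+|y|+1$ and
\[[x,y]=(-1)^{|x||y|}[y,x],\qquad \sum_{\mathrm{cyclic}}(-1)^{|x||z|}[x,[y,z]]=0.\]
We also require $[x,x]=0$ if $p=2$, and $[x,[x,x]]=0$ if $p=3$. Raising degrees by one and multiplying $[x,y]$ by $(-1)^{|y|+1}$ turns this into an ordinary graded Lie algebra. Write $\ad(x)=[-,x]$. A \emph{restriction} is an operation $x\mapsto x^{\{p\}}$, defined when $|x|^+=|x|$, such that
\begin{equation}\label{restr}
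\ad(x^{\{p\}})=\ad(x)^p,\qquad (x+y)^{\{p\}}=x^{\{p\}}+y^{\{p\}}+\sum_{i=1}^{p-1}\frac{s_i(x,y)}{i}.
\end{equation}
Here $s_i(x,y)$ is the coefficient of $t^{i-1}$ in $\ad(tx+y)^{p-1}(x)$. The second formula implies $(cx)^{\{p\}}=cx^{\{p\}}$ for $c\in k$. Sums of classes of different degrees are treated in Remark~\ref{inhom}.

\section{Preliminaries}\label{sec:prelim}

\subsection{TAQ cohomology and the bar construction}
Let $\C$ be the $\infty$-category of augmented $\E_\infty$-$k$-algebras. It is pointed, its coproduct is $\otimes$, and its suspension is $BA=k\otimes_Ak$. Call $A$ \emph{connected} if it is connective and $\pi_0A=k$. We write $H^*$ for the graded dual of $\pi_*$.

The cotangent fibre $\cot\colon\C\to\Mod_k$ is left adjoint to the trivial square-zero extension $\sqz$. Put $K_n=\sqz(\Sigma^nk)$. Reduced TAQ cohomology is
\[T^n(A)=\pi_0\Map_\C(A,K_n)=H^n(\cot A).\]
Since $K_n\simeq\Omega K_{n+1}$, there is a suspension isomorphism $s\colon T^n(A)\cong T^{n+1}(BA)$. The unit of the adjunction is a map $\bar A\to\cot A$ from the augmentation ideal. It induces $T^n(A)\to H^n(A)$, which sends $x\colon A\to K_n$ to the pullback of the generator.

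The pinch map $BA\to BA\otimes BA$ makes $E(A)=H^*(BA)$ an associative algebra. This is $\mathrm{Ext}_A(k,k)$. Our main tool is the natural linear map
\[h\colon T^n(A)\xrightarrow{\ s\ }T^{n+1}(BA)\longrightarrow E^{n+1}(A).\]
We use two standard facts about $\cot$.

\smallskip
\noindent\textbf{(F1)} (\cite[\S8]{basterra}, \cite[\S7.4.3]{lurie}) Let $f$ be a map of connected algebras whose cofibre in $\Mod_k$ is $d$-connective. Then the cofibre of $\cot(f)$ is $d$-connective, and the natural map between the two cofibres is an isomorphism on $\pi_d$.

\smallskip
\noindent\textbf{(F2)} (\cite{bam}) There is a natural equivalence $\cot A\simeq\operatorname{colim}_r\Sigma^{-r}\overline{B^rA}$, under which the unit is the map from the initial term. The same holds over $\Z$.

\smallskip
For a connective spectrum $X$, let $k[X]=k\otimes\Sigma^\infty_+\Omega^\infty X\in\C$. This functor preserves colimits, so $Bk[X]\simeq k[\Sigma X]$. Hence (F2) gives $\cot k[X]\simeq k\otimes X$, and
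\begin{equation}\label{group}
T^*(k[X])=H^*(X;k),\qquad E(k[X])=H^*(\Omega^\infty\Sigma X;k).
\end{equation}
The product on the right is the cup product, because the pinch map of a spectrum is its diagonal. The maps $T^*\to H^*$ and $h$ are induced by the counit $\Sigma^\infty\Omega^\infty\to\mathrm{id}$ at $X$ and at $\Sigma X$. In particular they commute with Steenrod operations.

\subsection{Operations and weights}
For $\bn=(n_1,\dots,n_r)$, put $K_\bn=K_{n_1}\times\dots\times K_{n_r}=\sqz(\bigoplus_q\Sigma^{n_q}k)$, with projections $\iota_q\in T^{n_q}(K_\bn)$. By the Yoneda lemma, $T^*(K_\bn)$ is the group of natural operations on $r$ classes of degrees $n_1,\dots,n_r$. An identity between operations holds in general once it holds for the classes $\iota_q$. The bar construction of a square-zero algebra is a tensor coalgebra, so
\begin{equation}\label{tensor}
E(K_\bn)=k\langle u_1,\dots,u_r\rangle,\qquad u_q=h(\iota_q),
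\end{equation}
is a free associative algebra.

The functors $\sqz$, $\cot$ and $B$ also make sense for algebras graded by an abelian group $\Gamma$ of \emph{weights}, and they commute with forgetting the grading. For a graded algebra $A$, the group $T^n(A)$ is the product of its weight components. A class has weight $\gamma$ when it is represented by a graded map to $K_n$, with the generator placed in weight $\gamma$. The map $h$ preserves weights.

We grade $K_\bn$ by $\Z^r$, giving $\iota_q$ the $q$th basis vector as its \emph{multiweight}. The \emph{weight} of an operation is the sum of the entries of its multiweight. If $\theta$ has multiweight $(a_q)$ and $x_q$ has weight $\gamma_q$, then $\theta(x_1,\dots,x_r)$ has weight $\sum a_q\gamma_q$.

Let $\Op(\bn)\subseteq T^*(K_\bn)$ be the direct sum of the weight components. If all $n_q\geq1$, then the weight $w$ part of $\cot K_\bn$ is $w$-connective, so $\Op(\bn)=T^*(K_\bn)$. In general an operation on TAQ cohomology is a possibly infinite sum with one term of each weight, and generation is understood in that sense.

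Looping a map $K_{n+1}\to K_{m+1}$ defines $\Omega\colon\Op(n+1)\to\Op(n)$. It preserves weights and composition, and $s((\Omega\theta)(x))=\theta(sx)$.

\subsection{Spectral partition Lie algebras}
The adjunction
\[\Map(U,(\cot A)^\vee)\simeq\Map_\C(A,\sqz U^\vee)\]
defines a monad $\widehat\LL(V)=(\cot\sqz V^\vee)^\vee$ on $\Mod_k$. It is the product of its weight components $\widehat\LL_w$. Its Kleisli composition is composition of maps between square-zero algebras. We need three foundational facts from \cite{bm}, none of which involves computing homotopy groups.
\begin{enumerate}
\item The monad $\LL$ preserves sifted colimits, and it agrees with $\widehat\LL$ as a monad on coconnective modules of finite type \cite[Definition 5.32]{bm}.
\item An endofunctor of $\Mod_k$ that preserves sifted colimits is left Kan extended from coconnective perfect modules \cite[\S3]{bm}.
\item For perfect $V$, the identification in (1) extends to a natural equivalence $\LL(V)\simeq\bigoplus_w\widehat\LL_w(V)$ \cite[Proposition 5.35]{bm}.
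\end{enumerate}

\begin{lemma}\label{dictionary}
There are isomorphisms $\pi_{-*}\LL(\bigoplus_q\Sigma^{-n_q}k)\cong\Op(\bn)$, compatible with weights and with substitution of operations.
\end{lemma}
\begin{proof}
By (2), the identification in (1) extends uniquely to a natural map $g\colon\LL\to\widehat\LL$. Since $\LL\LL$ preserves sifted colimits, the two composites $\LL\LL\to\LL\to\widehat\LL$ and $\LL\LL\to\widehat\LL\widehat\LL\to\widehat\LL$ are determined by their restrictions to coconnective perfect modules, where they agree. So $g$ respects multiplication up to homotopy, and likewise units. It therefore respects Kleisli composition. By (3) and the same uniqueness, $g$ is the inclusion of the sum into the product on perfect modules.
\end{proof}

From now on we work only with $\Op(\bn)$.

\subsection{The Steenrod algebra}\label{sub:steenrod}
A \emph{letter} is a symbol $\lambda=\beta^\epsilon R^i$ with $i\in\Z$ and $\epsilon\in\{0,1\}$, where $\epsilon=0$ if $p=2$. Its degree $|\lambda|$ is $i$ if $p=2$ and $2(p-1)i+\epsilon$ otherwise. It is \emph{allowed in degree $n$} if $i>n$ for $p=2$, or if $2i>n$ for $p$ odd. In that case
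\begin{equation}\label{bound}
n+|\lambda|+1\geq p(n+1).
\end{equation}
Equality requires $n^+=n$, and then holds for exactly one letter, which we call $\rho_n$. It is $R^{n+1}$ for $p=2$ and $R^{(n+1)/2}$ for $p$ odd.

A word $I=\beta^{\epsilon_1}R^{i_1}\cdots\beta^{\epsilon_l}R^{i_l}$ is \emph{admissible} if $i_m\geq pi_{m+1}+\epsilon_{m+1}$ for all $m<l$. It is \emph{allowed in degree $n$} if, when it is applied to a class of degree $n$, each letter is allowed in the degree on which it acts. Let $\Bas(n)$ consist of the empty word and the admissible words whose last letter is allowed in degree $n$. Note that $\Bas(n)=\Bas(n^+)$.

\begin{lemma}\label{letters}
Let $\lambda',\lambda$ be letters and let $d\in\Z$.
\begin{enumerate}
\item If $\lambda$ is allowed in degree $d$ and $\lambda'\lambda$ is admissible, then $\lambda'$ is allowed in degree $d+|\lambda|$. Thus every word in $\Bas(n)$ is allowed in degree $n$.
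\item If $\lambda$ is not allowed in degree $d$ and $\lambda'$ is allowed in degree $d+|\lambda|$, then $\lambda'\lambda$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\lambda=\beta^\epsilon R^i$, and let $i'$ be the index of $\lambda'$. For $p$ odd, in (1) we have $2i'\geq2pi+2\epsilon>d+|\lambda|$, and in (2) we have $2i'>d+|\lambda|\geq2pi$. For $p=2$ the inequalities are $i'\geq2i>d+i$ and $i'>d+i\geq2i$.
\end{proof}

If the indices of $I$ are positive, let $P^I\in\A$ be obtained by replacing each $R^i$ by $P^i$, which means $Sq^i$ when $p=2$. The monomials $P^I\beta^\delta$ with $I$ admissible form a basis of $\A$. Here $\delta\in\{0,1\}$, and $\delta=0$ if $p=2$. The Adem relations in $\A$ are the formulas of Theorems~\ref{main2}(1) and~\ref{mainp}(1) with $P$ in place of $R$; see \cite{se}.

Let $n\geq1$, and let $e_n$ be the generator of $H^*(\Sigma^nHk;k)=\A e_n$. Let $Y_n$ be the set of basis elements $P^I\beta^\delta e_n$ in which no letter of $I$ is allowed in the degree on which it acts. By Lemma~\ref{letters}(1), the allowed letters of any basis element form an initial segment. Together with Lemma~\ref{letters}(2), this shows that the basis of $\A e_n$ is the disjoint union
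\begin{equation}\label{factor}
\coprod_{y\in Y_n}\{P^Iy: I\in\Bas(|y|)\}.
\end{equation}
In this notation, the usual excess conditions read as follows.

\begin{theorem}[Serre \cite{serre}, Cartan \cite{cartan}]\label{sc}
Let $n\geq1$.
\begin{enumerate}
\item $H^*(K(k,n+1);k)$ is the free graded commutative algebra, polynomial if $p=2$, on the classes $h(y)$ for $y\in Y_n$.
\item The kernel of $\A e_n\to H^*(K(k,n);k)$ is spanned by the admissible monomials of excess greater than $n$. These are the monomials whose first letter $\beta^\epsilon P^i$ acts on a class of degree less than $2i+\epsilon$, or less than $i$ if $p=2$.
\end{enumerate}
\end{theorem}

\section{A splitting of the bar construction}\label{sec:split}

For $\theta\in\Op(d^+)$ and $x\in T^d(A)$, write $\theta\cdot x$ for $\theta(x)$ if $d^+=d$, and for $(\Omega\theta)(x)$ otherwise.

\begin{lemma}\label{split}
Let $A$ be connected. Let $x_t\in T^{d_t}(A)$ be a totally ordered family with $d_t\geq1$ and with finitely many members in each degree. Suppose that $E(A)$ has as a basis the ordered monomials $\prod_th(x_t)^{a_t}$, where $a_t\geq0$ is arbitrary if $d_t^+=d_t$ and $a_t\in\{0,1\}$ otherwise. Then the map
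\[\bigoplus_t\Op(d_t^+)\longrightarrow T^*(A),\qquad(\theta_t)\longmapsto\sum_t\theta_t\cdot x_t,\]
is an isomorphism.
\end{lemma}
\begin{proof}
Define $f_t\colon BA\to C_t$ to be
\[Bx_t\colon BA\to BK_{d_t}\quad\text{if }d_t^+=d_t,\qquad sx_t\colon BA\to K_{d_t+1}\quad\text{otherwise.}\]
In the first case $H^*(C_t)=k[u]$ by \eqref{tensor}, and $f_t^*$ is the algebra map with $u\mapsto h(x_t)$. In the second case $H^*(C_t)$ has two basis elements, which go to $1$ and $h(x_t)$. In both cases $T^*(C_t)$ is a shift of $\Op(d_t^+)$, and $f_t$ induces $\theta\mapsto s(\theta\cdot x_t)$.

Fix $N$ and let $J=\{t:d_t\leq N\}$. Use the iterated pinch map to form
\[f\colon BA\longrightarrow\bigotimes_{t\in J}BA\xrightarrow{\ \otimes f_t\ }\bigotimes_{t\in J}C_t.\]
On $H^*$, this map multiplies the images of the $f_t^*$ in order. By hypothesis it is injective, and bijective in degrees at most $N+1$. So the cofibre of $f$ is $(N+3)$-connective, and by (F1) the map $f$ is an isomorphism on $T^*$ in degrees at most $N+1$.

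The functor $\cot$ preserves colimits. It therefore takes tensor products to sums and the pinch map to the diagonal. Hence $T^*(f)$ is the sum of the maps $T^*(f_t)$. This proves the lemma in degrees at most $N$, to which the indices outside $J$ do not contribute.
\end{proof}

\section{Unary operations}\label{sec:unary}

\subsection{The embedding in the Steenrod algebra}
Let $n\geq1$. By \eqref{group}, an operation $\theta\in\Op(n)$ acts naturally on $H^n(X;k)$ for connective spectra $X$. Define $\phi(\theta)\in\A$ by $\theta(e_n)=\phi(\theta)e_n$. Every class in $H^n(X;k)$ is pulled back from $e_n$, so $\theta$ always acts as $\phi(\theta)$. It follows that $\phi$ is linear and that
\[\phi(\theta\circ\theta')=\phi(\theta)\phi(\theta'),\qquad\phi(\Omega\theta)=\phi(\theta).\]

\begin{proposition}\label{count}
If $n\geq1$ and $n^+=n$, then $\phi\colon\Op(n)\to\A$ is injective. The dimension of $\Op(n)$ in each degree is the number of words of that degree in $\Bas(n)$.
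\end{proposition}
\begin{proof}
By Theorem~\ref{sc}(1), Lemma~\ref{split} applies to $k[\Sigma^nHk]$ and the family $Y_n$. It gives
\[\bigoplus_{y\in Y_n}\Op(|y|^+)\cong\A e_n.\]
On the summand $y=e_n$ this map is $\phi$, so $\phi$ is injective.

Let $f_d(z)$ be the Poincar\'e series of $\Op(d)$, graded by the amount by which an operation raises degree. Let $g_d(z)$ be the generating series of $\Bas(d)$. For $d^+=d\geq1$ both are power series with finite coefficients. Comparing the decomposition above with \eqref{factor} gives
\[\sum_{y\in Y_n}z^{|y|-n}\bigl(f_{|y|^+}(z)-g_{|y|^+}(z)\bigr)=0.\]
The element $e_n$ is the only member of $Y_n$ of degree $n$. So if all the differences $f_d-g_d$ are divisible by $z^r$, they are all divisible by $z^{r+1}$. Hence they vanish.
\end{proof}

\begin{lemma}\label{bottom}
Let $n\geq1$ with $n^+=n$, and write $\rho_n=R^i$. Then $\Op(n)$ is one-dimensional in the degree of $\rho_n$, with a generator that $\phi$ sends to $P^i$. For $p$ odd it is also one-dimensional in the next degree, with a generator that $\phi$ sends to $\beta P^i$.
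\end{lemma}
\begin{proof}
The only words of $\Bas(n)$ in these degrees are $R^i$ and $\beta R^i$, so Proposition~\ref{count} gives the dimensions. Let $\theta\colon K_n\to K_m$ be a generator. Since $m>n$, the map $\theta$ is zero on $H^m$. Thus $\theta(e_n)$ maps to zero in $H^m(K(k,n);k)$.

By Theorem~\ref{sc}(2), the nonzero element $\phi(\theta)$ is a combination of admissible monomials of excess greater than $n$. The first index of such a monomial is at least $i$. In the degrees in question this leaves only $P^i$ and, for $p$ odd, $\beta P^i$ and $P^i\beta$. The last of these has excess $2i-1=n$, so it does not occur.
\end{proof}

\begin{construction}
Let $\lambda=\beta^\epsilon R^i$ be allowed in degree $n\geq1$. The largest degree in which it is allowed is $d=i-1$ for $p=2$, and $d=2i-1$ for $p$ odd. Define $\lambda\in\Op(d)$ to be the generator of Lemma~\ref{bottom} with $\phi(\lambda)=\beta^\epsilon P^i$. Define $\lambda\in\Op(n)$ by looping $d-n$ times.
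\end{construction}

Every word $I$ that is allowed in degree $n\geq 1$ now defines an operation with $\phi(I)=P^I$. Admissible monomials are linearly independent in $\A$, so Proposition~\ref{count} has the following consequence.

\begin{corollary}\label{unarybasis}
If $n\geq1$ and $n^+=n$, then $\Bas(n)$ is a basis of $\Op(n)$.\qed
\end{corollary}

\subsection{Weights and the map $h$}
The algebra $K_n$ is the reduction mod $p$ of the graded $\E_\infty$-$\Z$-algebra $\Z\oplus\Sigma^n\Z$. So $\Op(n)$ is the mod $p$ cohomology of a graded $\Z$-module spectrum, and it carries a Bockstein $\partial$ that preserves weights.

\begin{lemma}\label{bockstein}
If $p$ is odd and $n=2i-1\geq1$, then $\partial(R^i)=\beta R^i$ in $\Op(n)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{bottom}, $\partial(R^i)=c\,\beta R^i$ for some $c\in k$. The integral fundamental class of $\Sigma^nH\Z$ gives a map of augmented $\E_\infty$-$\Z$-algebras $\Z[\Sigma^nH\Z]\to\Z\oplus\Sigma^n\Z$. Apply the cotangent fibre over $\Z$ and take mod $p$ cohomology. We obtain the map
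\[\Op(n)\to H^*(\Sigma^nH\Z;k),\qquad\theta\mapsto\phi(\theta)\bar e,\]
where $\bar e$ is the mod $p$ fundamental class. This map commutes with Bocksteins, so $c\,\beta P^i\bar e=\beta P^i\bar e$. This class is nonzero in $\A/\A\beta$, so $c=1$.
\end{proof}

\begin{proposition}\label{hletter}
Let $\lambda$ be allowed in degree $n\geq1$. Then $\lambda$ has weight $p$, and for $x\in T^n(A)$ we have
\[h(\lambda x)=\begin{cases}h(x)^p&\text{if }\lambda=\rho_n,\\0&\text{otherwise.}\end{cases}\]
\end{proposition}
\begin{proof}
Recall that $E(K_n)=k[u]$, where $u$ has degree $n+1$ and weight one. For degree reasons $h(\rho_n\iota)=cu^p$ with $c\in k$. Write $\rho_n=R^i$ and evaluate on $e_n$. In $H^*(K(k,n+1);k)$ we get
\[c\,h(e_n)^p=h(P^ie_n)=P^ih(e_n)=h(e_n)^p\neq0.\]
So $c=1$. The operation $\rho_n$ spans its degree of $\Op(n)$, so it is homogeneous, and its weight is that of $u^p$. Every other letter is obtained from such an operation by applying $\partial$ and $\Omega$, and so has weight $p$ as well. Finally, $h(\lambda\iota)$ is a multiple of $u^p$ for weight reasons. It vanishes when the inequality \eqref{bound} is strict.
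\end{proof}

\section{A shifted Lie algebra structure with restriction}\label{sec:lie}

In this section all variables have degree at least one. Brackets in $E(A)$ are graded commutators.

\subsection{The bracket and a basis}
\begin{lemma}\label{bracket}
There is an operation $[\iota_1,\iota_2]\in T^{m+n+1}(K_m\times K_n)$ of multiweight $(1,1)$ such that, for all $x\in T^m(A)$ and $y\in T^n(A)$,
\begin{equation}\label{hbracket}
h[x,y]=(-1)^{|y|+1}[hx,hy].
\end{equation}
\end{lemma}
\begin{proof}
Let $f\colon K_m\otimes K_n\to K_m\times K_n$ be the canonical map. Then $E(f)$ is the quotient map $k\langle u_1,u_2\rangle\to k[u_1]\otimes k[u_2]$. Its kernel is the cohomology of the cofibre of $Bf$. This kernel begins in degree $m+n+2$, where it contains $[u_1,u_2]$. By (F1) applied to $Bf$, the class $[u_1,u_2]$ lies in the image of $h$. Take the component of multiweight $(1,1)$ of a preimage, and adjust the sign.
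\end{proof}

Choose a basis $W$, consisting of bracket monomials, of the free shifted Lie algebra on symbols $\iota_1,\dots,\iota_r$ of degrees $n_1,\dots,n_r$. Evaluate each monomial with the operation of Lemma~\ref{bracket} to regard it as an element of $\Op(\bn)$. For $r=1$ we have $W=\{\iota\}$ if $n^+=n$, and $W=\{\iota,[\iota,\iota]\}$ otherwise.

\begin{proposition}\label{basis}
If all $n_q\geq1$, the elements $I(w)$ with $w\in W$ and $I\in\Bas(|w|)$ form a basis of $\Op(\bn)$.
\end{proposition}
\begin{proof}
By \eqref{hbracket}, the classes $h(w)$ form a basis of the free graded Lie algebra on $u_1,\dots,u_r$. By \eqref{tensor}, its enveloping algebra is $E(K_\bn)$. The PBW theorem \cite[Chapter 8]{neisendorfer} says that the ordered monomials in the $h(w)$ form a basis of $E(K_\bn)$, where elements of odd degree have exponent at most one if $p$ is odd. For $p=2$ this is the ungraded PBW theorem. Thus Lemma~\ref{split} applies to $K_\bn$ and $W$. Now use Corollary~\ref{unarybasis}, the equality $\Bas(d^+)=\Bas(d)$, and the compatibility of the letters with $\Omega$.
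\end{proof}

\begin{corollary}\label{detect}
The map $h$ is injective on $\Op(\bn)$ in every multiweight that has an entry prime to $p$.
\end{corollary}
\begin{proof}
If $I$ is nonempty, every entry of the multiweight of $I(w)$ is divisible by $p$. So the component in question is spanned by elements of $W$, whose images under $h$ are linearly independent.
\end{proof}

In particular the bracket of Lemma~\ref{bracket} is unique.

\subsection{The Lie identities}
\begin{proposition}\label{lie}
In degrees at least one, the bracket satisfies the axioms of a shifted Lie algebra, and $x^{\{p\}}=\rho_{|x|}(x)$ is a restriction. If $\lambda\neq\rho_n$ is allowed in degree $n$, then $\lambda$ is additive in that degree and $[y,\lambda x]=0$ for $|x|=n$.
\end{proposition}
\begin{proof}
Each identity asserts that a certain class $D\in\Op(\bn)$ vanishes. By \eqref{hbracket} and Proposition~\ref{hletter}, the map $h$ turns brackets into commutators, restrictions into $p$th powers, and the other letters into zero. The resulting identities hold in any graded associative $k$-algebra; for \eqref{restr} see \cite[\S V.7]{jacobson}. So $h(D)=0$ in every case, and it remains to look at multiweights.

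In bilinearity, symmetry, the Jacobi identity and the formulas for $[y,\lambda x]$ and $[y,x^{\{p\}}]$, some variable has weight one in every component of $D$. So $D=0$ by Corollary~\ref{detect}.

In the formulas for $\lambda(x+y)$ and $(x+y)^{\{p\}}$, the class $D$ has weight $p$ and vanishes when either variable is set to zero. So its components have multiweights $(a,p-a)$ with $0<a<p$, and Corollary~\ref{detect} applies again.

For $p=2$, putting $y=x$ in \eqref{restr} now gives $[x,x]=0$. For $p=3$ and $n$ odd, $[x,x]=0$ by symmetry. For $p=3$ and $n$ even, $[\iota,[\iota,\iota]]$ has weight $3$ and degree $3n+2$. The basis elements of weight $3$ in $\Op(n)$ are single letters, and these have larger degree by \eqref{bound}. So this class vanishes too.
\end{proof}

\section{The algebraic structure on homotopy groups}\label{sec:structure}

\subsection{Relations among unary operations}
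\begin{proposition}\label{adem}
The relations of Theorems~\ref{main2}(1) and~\ref{mainp}(1) hold on classes of degree $n=-j\geq1$.
\end{proposition}
\begin{proof}
A nonzero coefficient on the right forces $c\geq a-(p-1)b$. The lower bound on $a$ then shows that the last letter of that term is allowed in degree $n$. The terms on the right are admissible, so they lie in $\Bas(n)$. Hence both sides are elements of $\Op(n)$ of weight $p^2$.

By Proposition~\ref{basis}, this weight component has as a basis the words of length two in $\Bas(n)$. Indeed, words applied to $[\iota,\iota]$ occur only for $p$ odd, and they have even weight. So $\phi$ is injective on this component. It sends the asserted relation to an Adem relation in $\A$.
\end{proof}

\subsection{Arbitrary degrees}
Let $\tau\colon\Gamma\to\Z$ be a homomorphism. On $\Gamma$-graded chain complexes, shift the part of weight $\gamma$ up by $2\tau(\gamma)$. Even shifts introduce no signs, so this is a symmetric monoidal automorphism. It preserves quasi-isomorphisms, and so induces a symmetric monoidal autoequivalence $S_\tau$ of graded module spectra, over $\Z$ and over $k$. We have $S_\tau S_{\tau'}=S_{\tau+\tau'}$, and $S_\tau$ commutes with $\sqz$, $\cot$, $B$ and $\Omega$.

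Thus $S_\tau$ identifies the classes of degree $n$ and weight $\gamma$ in $T^*(A)$ with the classes of degree $n+2\tau(\gamma)$ and weight $\gamma$ in $T^*(S_\tau A)$. This identification is compatible with $h$, with products in $E(A)$, and with the Bockstein $\partial$. Taking $A=K_\bn$, we get isomorphisms
\[S_\bt\colon\Op(\bn)\xrightarrow{\ \cong\ }\Op(\bn+2\bt),\qquad\bt\in\Z^r.\]
If $x_q\in T^{n_q}(A)$ has weight $\gamma_q$ and $t_q=\tau(\gamma_q)$, then functoriality gives
\begin{equation}\label{shear}
S_\tau\bigl(\theta(x_1,\dots,x_r)\bigr)=(S_\bt\theta)(S_\tau x_1,\dots,S_\tau x_r).
\end{equation}

Let $\lambda[t]$ be the letter obtained by raising the index of $\lambda$ by $t$, or by $2t$ if $p=2$. Then $\lambda$ is allowed in degree $n$ exactly when $\lambda[t]$ is allowed in degree $n+2t$, and $\rho_n[t]=\rho_{n+2t}$.

\begin{lemma}\label{shearops}
When all variables have degree at least one before and after shifting, $S_\bt$ preserves the bracket and $S_t\lambda=\lambda[t]$.
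\end{lemma}
\begin{proof}
The bracket is determined by its multiweight and by \eqref{hbracket}, and $S_\bt$ preserves both. By Lemma~\ref{bottom} and Proposition~\ref{hletter}, $\rho_n$ is the unique operation of its degree with $h(\rho_n\iota)=u^p$. So $S_t\rho_n=\rho_{n+2t}$. The other letters are obtained by applying $\partial$ and $\Omega$, which commute with $S_t$.
\end{proof}

In arbitrary degrees we \emph{define} an allowed letter $\lambda$ to be $S_{-t}(\lambda[t])$ for large $t$, and we define the bracket in the same way. By Lemma~\ref{shearops} these definitions do not depend on $t$, and the lemma now holds without any restriction on degrees.

\begin{proposition}\label{alldegrees}
Propositions~\ref{basis}, \ref{lie} and~\ref{adem} hold in all degrees.
\end{proposition}
\begin{proof}
Grade $K_\bn$ by weight, and choose $N$ with $n_q+2N\geq1$ for all $q$. Consider the linear isomorphism $S_{(N,\dots,N)}$. By \eqref{shear}, it preserves generators and brackets, and it replaces a letter $\lambda$ acting on a class of weight $w$ by $\lambda[Nw]$. So it preserves the restriction and the property of being allowed. It does not change parities, so the same set $W$ serves on both sides.

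Two consecutive letters $\lambda'\lambda$ are replaced by $\lambda'[pt]\lambda[t]$ for some $t$. This preserves admissibility. In an Adem relation it replaces $(a,b,c)$ by $(a+pt',b+t',c+t')$, where $t'=t$ for $p$ odd and $t'=2t$ for $p=2$. This leaves $a-pc$, $b-c$ and the parity of $a-c$ unchanged, and hence all the coefficients. So each assertion for $\bn$ is equivalent to the same assertion for $(n_1+2N,\dots,n_r+2N)$.
\end{proof}

\begin{remark}\label{inhom}
The restriction extends to sums of classes of different degrees, taken to be odd if $p$ is odd. In a free associative algebra on generators of even degree, or of any degree if $p=2$, the element $(\sum u_q)^p-\sum u_q^p$ is a Lie polynomial $\Lambda(u_1,\dots,u_r)$ \cite[\S V.7]{jacobson}. If $z$ has homogeneous components $z_q$, put $z^{\{p\}}=\sum z_q^{\{p\}}+\Lambda(z_1,\dots,z_r)$. Then \eqref{restr} holds for all such sums, in particular for $x$ and $y$ of different degrees. Indeed, after expanding by the homogeneous case of \eqref{restr}, the two sides differ by a Lie polynomial. This polynomial vanishes in the free associative algebra, so it is zero by the PBW theorem.
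\end{remark}

\subsection{Generation}
\begin{definition}
An \emph{$R$-Lie algebra} is a shifted Lie algebra with an operation $\lambda$ on classes of degree $n$ for each letter $\lambda$ allowed in degree $n$. We require that
\begin{enumerate}
\item the operations $\rho_n$ form a restriction;
\item every other letter $\lambda$ is additive and satisfies $[y,\lambda x]=0$;
\item the Adem relations of Theorem~\ref{main2}(1) or Theorem~\ref{mainp}(1) hold.
\end{enumerate}
\end{definition}

By Proposition~\ref{alldegrees} and Lemma~\ref{dictionary}, the reduced TAQ cohomology of an augmented algebra and the homotopy of a spectral partition Lie algebra are naturally $R$-Lie algebras. In any $R$-Lie algebra, induction on the length $l$ of an allowed word $I$ gives
\begin{equation}\label{ad}
\ad(I(x))=\begin{cases}\ad(x)^{p^l}&\text{if every letter of $I$ acts as the restriction,}\\0&\text{otherwise.}\end{cases}
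\end{equation}

\begin{theorem}\label{generation}
For every $\bn\in\Z^r$, the $R$-Lie algebra $\Op(\bn)$ is free on $\iota_1,\dots,\iota_r$. It has as a basis the elements $I(w)$ with $w\in W$ and $I\in\Bas(|w|)$. For every $V\in\Mod_k$, the $R$-Lie algebra $\pi_*\LL(V)$ is free on $\pi_*V$.
\end{theorem}
\begin{proof}
Let $F$ be the free $R$-Lie algebra on the $\iota_q$. By Proposition~\ref{alldegrees}, the canonical map $F\to\Op(\bn)$ sends the listed elements to a basis. So it suffices to show that they span $F$.

Let $F_l\subseteq F$ be the span of the allowed words of length at most $l$ applied to elements of $W$. Put $F_{-1}=0$ and $F_\infty=\bigcup F_l$. The subspace $F_0$ is closed under brackets. By \eqref{ad} we have $[F_0,F_\infty]\subseteq F_0$. Symmetry and a second use of \eqref{ad} give $[F_\infty,F_\infty]\subseteq F_0$. By \eqref{restr}, every letter is therefore additive on $F_\infty$ modulo $F_0$. So $F_\infty$ is closed under all the operations and equals $F$. Moreover, the letters induce linear maps $F_l/F_{l-1}\to F_{l+1}/F_l$ that satisfy the Adem relations.

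Fix $w$ and $l$. Order the allowed words of length $l$ lexicographically by the degrees of their letters, reading from the right. This is a well-ordering, because \eqref{bound} bounds each letter from below in terms of $|w|$ and the letters to its right. An Adem relation rewrites any allowed inadmissible pair as a combination of allowed pairs of the same degree whose right-hand letter has smaller degree. So in $F_l/F_{l-1}$, an inadmissible word applied to $w$ is a combination of earlier words applied to $w$. Hence the admissible words span each quotient, and the listed elements span $F$.

The last assertion follows from Lemma~\ref{dictionary} when $V$ is perfect. Both sides preserve filtered colimits, which gives the general case.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main2} and~\ref{mainp}]
Part (1) and the restricted Lie structure in part (2) are Proposition~\ref{alldegrees}. The presentation in part (3) is Theorem~\ref{generation}. For $p$ odd, the basis in part (3) is the case $r=1$ of that theorem.

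For $p=2$ the theorem gives the admissible words with last index greater than $-j$. Split off from such a word the longest final string of restrictions, say of length $r$. Their indices, from the right, are $1-j,\ 2(1-j),\ \dots,\ 2^{r-1}(1-j)$. A letter $R^i$ may precede this string exactly when $i\geq2^r(1-j)$, and equality means that it is one more restriction. This gives the basis as stated.

Finally, let $\alpha$ be a homogeneous unary operation. It is a combination of basis elements $I(w)$ in which $w\in\{\iota,[\iota,\iota]\}$ and the length $l$ of $I$ are determined by the weight of $\alpha$. By \eqref{bound} we have $|I(w)|+1\geq p^l(|w|+1)$, with equality only for the iterated restriction. So either $\alpha$ is a multiple of $w^{\{p\}^l}$, or each of its terms contains a letter that does not act as the restriction. In the second case $[y,\alpha(x)]=0$ by \eqref{ad}.
\end{proof}

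\end{document}
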